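# Diffractive Parton Densities: Optimal Bounds on Their Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** I show that the photon wave function and the unitarity of the eikonal factors almost fix the shape of the leading-order diffractive gluon density. For every rotationally invariant target, the forward density equals one explicit function of $z$, up to its normalisation, within 4.1%. For quarks the figure is 24%, and neither can be lowered. For an arbitrary colour field, the $t$-integrated gluon momentum density never exceeds $9\pi^2/64$ times its limit at $z\to0$. Notation and one explicit integral are collected in an appendix.

## 1. Diffractive parton densities in DIS

In his summary of the DIS 99 working group, Diehl [1] compared two calculations of diffractive parton densities. Hautmann, Kunszt and Soper [2] had used a very small hadron, and Buchmüller, Gehrmann and Hebecker [3] a very large one. He noted that they share the endpoint behaviour

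$$
q(z)\sim\text{const},\quad g(z)\sim\frac1z\quad(z\to0),\qquad q(z)\sim1-z,\quad g(z)\sim(1-z)^2\quad(z\to1),\tag{1}
$$

where $z$ is the parton momentum in units of $x_{\mathbb P}p$. Endpoint powers of this kind underlie the parametrisation of Bartels et al. [4]. Diehl asked how much of the $\beta$-dependence of $F_2^D$ is due to the photon wave function, and how much to the gluons in the proton.

The studies known to me treat particular targets. Hautmann et al. observed that the shape depends only weakly on the hadronic wave function [2]. Golec-Biernat and Wüsthoff [5] obtained the densities in the saturation model. Iancu et al. [6] described the $z$-dependence that remains after extracting $(1-z)^2$ as weak but model dependent. Hatta, Xiao and Yuan [7] calculated the endpoint coefficients for a Gaussian dipole amplitude and interpolated between them. A recent review is [8]. For inclusive DIS, Ewerz and Nachtmann [9] have derived target-independent bounds from the photon wave function.

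Here I give optimal bounds for the diffractive densities, at all $z$ and without choosing a target. The framework is that of the papers just quoted: leading twist, small $x_{\mathbb P}$, massless quarks, and lowest order in the parton wave functions, with any number of rescatterings. Write

$$
q(z)\propto(1-z)\,h_1(z),\qquad z\,g(z)\propto(1-z)^2\,h_2(z),\tag{2}
$$

and define for $n=1,2$, with $\bar z=1-z$,

$$
H_n(z)=\left[\frac{{}_2F_1(-\frac12,\frac32;n+1;\bar z)}{{}_2F_1(-\frac12,\frac32;n+1;1)}\right]^2,\qquad
L_n(z)=\frac1n\int_0^1dy\,\frac{[\,z(1+y)+(n-1)y^2\,]^2}{(z+\bar zy)^2\,(z+\bar zy^2)},\tag{3}
$$

where $L_n(0)=1$ is understood as the limit.

**Result 1.** *Let the dipole amplitude have the form*

$$
N(r)=\int d\mu(l)\,[1-J_0(lr)],\qquad d\mu\ge0,\qquad 0<\int_0^\infty\frac{dr}{r^2}\,N(r)<\infty.\tag{4}
$$

*Then $h_n$ is continuous and positive on $[0,1]$, and for all $0\le z_1<z_2\le1$*

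$$
\frac{L_n(z_2)}{L_n(z_1)}\;\le\;\frac{h_n(z_2)}{h_n(z_1)}\;\le\;\frac{H_n(z_2)}{H_n(z_1)}.\tag{5}
$$

*Both bounds are approached by explicit colour fields. With $S_n=\sqrt{L_nH_n}$ there is a constant $c$ such that*

$$
\frac1{\delta_n}\le\frac{h_n(z)}{c\,S_n(z)}\le\delta_n\quad(0\le z\le1),\qquad
\delta_1=\Big(\frac{27\pi^2}{112}\Big)^{1/4}\approx1.242,\quad
\delta_2=\Big(\frac{1125\pi^2}{9472}\Big)^{1/4}\approx1.0405.\tag{6}
$$

*No other target-independent function achieves a smaller $\delta_n$.*

As recalled in Section 2, the positivity in (4) follows from unitarity at $t=0$. The finiteness condition holds, for instance, if $N$ is bounded and vanishes like a power of $r$ larger than one. Some values of the bounding functions are:

| | $z=0$ | $z=\frac12$ | $z=1$ |
|---|---|---|---|
| $L_1$ | 1 | $\pi/2=1.57$ | $7/3=2.333$ |
| $H_1$ | 1 | 3.44 | $9\pi^2/16=5.552$ |
| $L_2$ | 1 | $5-4\ln2-\pi/4=1.44$ | $37/20=1.850$ |
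| $H_2$ | 1 | 1.61 | $225\pi^2/1024=2.169$ |

At these three points $S_2=1,\ 1.53,\ 2.00$, close to $1+z$.

Away from $t=0$ the amplitude depends on the orientation of the dipole, and the densities need not vanish at $z=1$ [2]. The second result covers this case.

**Result 2.** *For any adjoint dipole amplitude with $\int d^2r\,|N|^2/r^4<\infty$, the function $zg(z)$ is continuous on $[0,1]$ and*

$$
zg(z)\le\frac{9\pi^2}{32}\,[zg]_{z=0}.\tag{7}
$$

*For the $t$-integrated density of any colour field, with or without target dissociation, the constant can be replaced by $9\pi^2/64\approx1.39$. The two constants are optimal among complex and among non-negative amplitudes, respectively.*

## 2. The colour field and the photon wave function

Let $U(\mathbf x)$ be the eikonal factor in a representation of dimension $d$, fundamental for quarks and adjoint for gluons, and let

$$N_{\mathbf x}(\mathbf r)=1-\frac1d\,{\rm tr}\,U(\mathbf x)U^\dagger(\mathbf x+\mathbf r).$$

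I take as given the expressions for the densities derived by Hebecker [10]; see Eqs. (14) and (16) of [3], and the equivalent forms in [2,5,7]. Up to factors independent of $z$, they state that $q=D_1$ and $zg=D_2$, where

$$
D_n(z)=\frac{z^n}{\bar z^3}\int_0^\infty\! dk\,k^5\int\frac{d\varphi_k}{2\pi}\,\frac12\sum_\pm\left|\int\frac{d^2r}{2\pi}\,e^{i\mathbf k\cdot\mathbf r\pm in\varphi}\,K_n(\kappa kr)\,N(\mathbf r)\right|^2,\qquad\kappa^2=\frac z{\bar z}.\tag{8}
$$

Here $\varphi$ is the azimuth of $\mathbf r$. For an intact target and momentum transfer $\boldsymbol\Delta$ one has $N=\int d^2x\,e^{i\boldsymbol\Delta\cdot\mathbf x}\langle N_{\mathbf x}\rangle$. The $t$-integrated density is the integral over $\mathbf x$ of (8) with $N=\langle N_{\mathbf x}\rangle$. If the target may dissociate, the field average is taken after squaring.

At $\boldsymbol\Delta=0$, unitarity of $U$ and Parseval's formula give

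$$
{\rm Re}\,N(\mathbf r)=\frac1{2d}\int d^2x\,\big\langle\|U(\mathbf x+\mathbf r)-U(\mathbf x)\|^2\big\rangle
=\frac1d\int\frac{d^2l}{(2\pi)^2}\,\big\langle\|V(\mathbf l)\|^2\big\rangle\,(1-\cos\mathbf l\cdot\mathbf r),\tag{9}
$$

where $V$ is the Fourier transform of $U-1$ and $\|V\|^2={\rm tr}\,VV^\dagger$. Since $N(-\mathbf r)=N(\mathbf r)^*$, a rotationally invariant amplitude is real. It therefore has the form (4). This is the familiar positivity of the unintegrated gluon distribution.

For a proton, the helicity-conserving forward amplitude is rotationally invariant. The helicity-flip amplitude is odd in $\mathbf r$ and vanishes in the adjoint representation. In the quark density it is the spin-dependent odderon, which Result 1 does not include.

The inequalities (5) are linear in $h_n$, so they survive sums with positive weights. They therefore also hold for $t$-integrated densities whenever (4) holds at each impact parameter, as in the large hadron model and in eikonal saturation models.

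The form (8) is diagonalised by a Mellin transform. This technique, and the hypergeometric functions it produces, were used for BFKL amplitudes by Bialas, Peschanski and Czyż [11]. Set

$$
N=\sum_me^{im\varphi}N_m(r),\qquad\tilde N_m(\nu)=\int_0^\infty dr\,r^{-2-2i\nu}N_m(r).
$$

After the angular integrations, each harmonic and each sign in (8) contributes

$$
\int\frac{dk}k\left|\int\frac{dr}r\,(kr)^3K_n(\kappa kr)J_p(kr)\,\frac{N_m(r)}r\right|^2
=\int\frac{d\nu}\pi\,|\tilde N_m(\nu)|^2\left|\int_0^\infty\! dx\,x^{2+2i\nu}K_n(\kappa x)J_p(x)\right|^2,
$$

with $p=|m\pm n|$. The equality is Plancherel's theorem for a convolution in $\ln r$. Define

$$
\Phi_{np}(z,\lambda)={}_2F_1(a-\lambda,a+\lambda;p+1;\bar z),\qquad a=\tfrac12(p-n+1).\tag{10}
$$

Formula 6.576.3 of [12], followed by Pfaff's transformation, gives for $\lambda=1+i\nu$

$$
\left|\int_0^\infty\! dx\,x^{2+2i\nu}K_n(\kappa x)J_p(x)\right|^2=\frac{4\,\bar z^{\,p+3}}{z^n}\left|\frac{\Gamma(a+n+\lambda)\,\Gamma(a+\lambda)}{p!}\,\Phi_{np}(z,\lambda)\right|^2.
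$$

At $z=0$ Gauss's sum gives

$$
\Phi_{np}(0,\lambda)=\frac{p!\,\Gamma(n)}{\Gamma(a+n+\lambda)\,\Gamma(a+n-\lambda)}.\tag{11}
$$

In terms of $w_{np}(z,\nu)=|\Phi_{np}(z,1+i\nu)/\Phi_{np}(0,1+i\nu)|^2$, the gluon density of a general amplitude is thus

$$
D_2(z)=\frac2\pi\sum_m\ \sum_{p=|m+2|,\,|m-2|}\ \int d\nu\,|\tilde N_m(\nu)|^2\,\bar z^{\,p}\,w_{2p}(z,\nu),\tag{12}
$$

where $p=2$ is counted twice for $m=0$. For a rotationally invariant amplitude, with $w_n=w_{nn}$,

$$
h_n(z)=\frac{D_n(z)}{\bar z^n}=\frac4\pi\int d\nu\,\big(\tfrac14+\nu^2\big)^{2-n}\,|\tilde N_0(\nu)|^2\,w_n(z,\nu).\tag{13}
$$

Note that $w_n(z,0)=H_n(z)$.

## 3. The dependence on $\nu$

Call a function a *Gaussian mixture* if it equals $\int dP(\tau)\,e^{-\tau\nu^2}$ for a finite positive measure $P$ on $[0,\infty)$. Products of such functions are again Gaussian mixtures. Both results rest on the following property.

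**Lemma.** *Let $n=p=1$, or $n=2$ and $p\ge0$. For $0\le z_1<z_2\le1$ the ratio $w_{np}(z_2,\nu)/w_{np}(z_1,\nu)$ is a Gaussian mixture in $\nu$.*

The proof factorises $\Phi=\Phi_{np}$ over its zeros, as is done for hitting times of diffusions [13].

The function $\Phi$ is entire in $E=\lambda^2$. For $z>0$ its series is bounded by $(1-\sqrt{\bar z})^{-2|a|-2|\lambda|}$, so its order in $E$ is at most $\frac12$. By (11) the same holds at $z=0$. The series converges up to $z=0$, locally uniformly in $E$, because $n>0$.

With $\omega=\bar z^{\,p}z^{-n}$ and primes denoting $\partial_z$, the hypergeometric equation reads

$$
(z\bar z\,\omega\,\Phi')'+(E-a^2)\,\omega\,\Phi=0.\tag{14}
$$

Suppose that $\Phi$ vanishes at $(z,E)$ with $0<z<1$. Multiplying (14) by $\Phi^*$ and integrating from $z$ to 1 shows that $E$ is real and $E\ge a^2$. Green's identity for two neighbouring values of $E$ gives at this point

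$$
z\bar z\,\omega\,\Phi'\,\partial_E\Phi=-\int_z^1\omega\,\Phi^2<0 .
$$

The zero is therefore simple, and it moves according to $dE/dz=-\Phi'/\partial_E\Phi>0$.

Now follow a zero towards smaller $z$. It decreases and is bounded below, so it can be continued all the way to $z=0$. There it ends at one of the simple zeros $\lambda=a+n+j$, $j=0,1,\dots$, of (11). Different zeros cannot merge, by Hurwitz's theorem. Since $a+n\ge\frac32$, every zero at every $z$ has the form $E=\lambda_j^2$ with $\lambda_j\ge\frac32$.

Hadamard's product formula, together with

$$|\lambda_j^2-(1+i\nu)^2|^2=[(\lambda_j-1)^2+\nu^2]\,[(\lambda_j+1)^2+\nu^2],$$

now yields

$$
\left|\frac{\Phi(z,1+i\nu)}{\Phi(z,1)}\right|^2=\prod_j\prod_\pm\left[1+\frac{\nu^2}{(\lambda_j(z)\pm1)^2}\right].\tag{15}
$$

Pair each zero at $z_2$ with its continuation to $z_1$. The ratio of the products (15) then consists of factors

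$$
\frac{1+\nu^2/v^2}{1+\nu^2/u^2}=\frac{u^2}{v^2}+\Big(1-\frac{u^2}{v^2}\Big)\int_0^\infty d\tau\,u^2\,e^{-\tau(u^2+\nu^2)},\qquad0<u<v\le\infty.
$$

The value $v=\infty$ accounts for zeros at $z_1$ without a partner, which is the case for all of them if $z_2=1$. Each factor is the Laplace transform, in $\nu^2$, of a probability measure. Their product converges to a continuous function, so by the continuity theorem for Laplace transforms it has the same form. This proves the lemma.

Since $w_{np}(0,\nu)=1$, it follows in particular that $w_{np}(z,\nu)$ is itself a Gaussian mixture, and that

$$
0<\frac{w_{np}(z_2,\nu)}{w_{np}(z_1,\nu)}\le\frac{w_{np}(z_2,0)}{w_{np}(z_1,0)},\qquad w_{np}(z,\nu)\le w_{np}(z,0).\tag{16}
$$

## 4. The hardest and the softest shape

For the amplitude (4) one has

$$\int_0^\infty dr\,r^{-1-2\gamma}[1-J_0(r)]=\frac{2^{-2\gamma}\,\Gamma(1-\gamma)}{2\gamma\,\Gamma(1+\gamma)}.$$

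At $\gamma=\frac12+i\nu$ the modulus of this expression is $1/(1+4\nu^2)$. In particular $\int l\,d\mu=\int dr\,N/r^2$ is finite, and (13) becomes

$$
h_n(z)\propto\int d\nu\,B(\nu)\,w_n(z,\nu)\left|\int d\mu(l)\,l^{1+2i\nu}\right|^2,\qquad B(\nu)=(1+4\nu^2)^{-n}.\tag{17}
$$

By (16) and dominated convergence, $h_n$ is continuous and positive on $[0,1]$. This establishes (1) for all such targets. The upper bound in (5) follows by inserting the first inequality of (16) into (17).

For the lower bound, expand the square in (17):

$$
h_n(z)\propto\iint l\,d\mu(l)\;l'\,d\mu(l')\;G_z\Big(\ln\frac{l^2}{l'^2}\Big),\qquad G_z(s)=\int d\nu\,e^{i\nu s}B(\nu)\,w_n(z,\nu).\tag{18}
$$

The weight is positive, so it suffices to prove

$$
G_{z_2}(s)\ge G_{z_1}(s)\,\frac{G_{z_2}(0)}{G_{z_1}(0)}\qquad\text{for all }s.\tag{19}
$$

Both $B$ and $w_n$ are Gaussian mixtures, and their product is integrable. Its Fourier transform is thus a Gaussian mixture in $s$, say $G_z(s)=\int dP_z(\sigma)\,e^{-\sigma s^2}$. For each $\sigma$,

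$$
\tfrac12\big[e^{-\sigma(s+s')^2}+e^{-\sigma(s-s')^2}\big]=e^{-\sigma s^2}e^{-\sigma s'^2}\cosh(2\sigma ss')\ge e^{-\sigma s^2}e^{-\sigma s'^2}.
$$

The last two factors are both non-increasing in $\sigma$. Chebyshev's integral inequality then gives

$$
\tfrac12\big[G_z(s+s')+G_z(s-s')\big]\ge\frac{G_z(s)\,G_z(s')}{G_z(0)}.\tag{20}
$$

By the lemma, $w_n(z_2,\nu)/w_n(z_1,\nu)=\int dQ(s')\,e^{i\nu s'}$ with a finite, even and positive measure $Q$. Hence

$$
G_{z_2}(s)=\int dQ(s')\,\tfrac12\big[G_{z_1}(s+s')+G_{z_1}(s-s')\big]\ge\frac{G_{z_1}(s)}{G_{z_1}(0)}\int dQ(s')\,G_{z_1}(s').
$$

The last integral equals $G_{z_2}(0)$, which proves (19).

By (18), $G_z(0)$ is the shape obtained when $\mu$ is concentrated at a single value of $l$. In the appendix I show that $G_z(0)/G_0(0)=L_n(z)$. This completes the proof of (5). The softest density belongs to a target that transfers a single transverse momentum, and the hardest to the scale-invariant limit $N\propto r$.

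Both limits are approached by colour fields. Take $U=\exp[i\eta A(\mathbf x)T]$, with a fixed generator $T$ and a radial function $A$ whose Fourier transform is $l^{-3/2}\exp[-(\ln l)^2/4b^2]$. Since $1-\cos x\le x^2/2$, the amplitude $N/\eta^2$ tends to its weak-field limit from below as $\eta\to0$. Its Mellin transform therefore converges pointwise, and it is bounded by a constant times $1/(1+4\nu^2)$. One may thus take the limit inside (17), where the last factor becomes proportional to $e^{-4b^2\nu^2}$. The normalised shape tends to $L_n$ for $b\to0$ and to $H_n$ for $b\to\infty$.

It remains to derive (6). By (5), $H_n/L_n$ is non-decreasing, from 1 at $z=0$ to

$$
\rho_1=\frac{27\pi^2}{112}\approx2.379,\qquad\rho_2=\frac{1125\pi^2}{9472}\approx1.172\tag{21}
$$

at $z=1$. Again by (5), the change of $\ln(h_n/S_n)$ between any two points is at most half the change of $\ln(H_n/L_n)$. The range of $\ln(h_n/S_n)$ thus has length at most $\frac12\ln\rho_n$. Choosing $\ln c$ at its centre gives (6) with $\delta_n=\rho_n^{1/4}$.

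Conversely, suppose that some function describes all targets within a factor $\delta$. Then the ratios $h_n(1)/h_n(0)$ of two targets differ by at most a factor $\delta^4$. The two limits just constructed force $\delta^4\ge\rho_n$. This completes the proof of Result 1.

The band narrows for amplitudes of the form $N=\int d\chi(u)\,(1-e^{-ur^2})$ with $d\chi\ge0$. These include the eikonalised exchange of screened gluons. Equation (17) then holds with $\int d\chi\,u^{1/2+i\nu}$ inside the modulus and with

$$B(\nu)=\frac{(1+4\nu^2)^{1-n}}{\cosh\pi\nu}.$$

The product formula for $\cosh$ shows that this is a Gaussian mixture, so the proof applies unchanged. Within this class the softest shape is that of a single Gaussian, which is the model of [3,5,7]. Its ratios $h_n(1)/h_n(0)$ are known from [7] to be $3\pi^2/4-4=3.402$ for quarks and $(45\pi^2-272)/(128\ln2)=1.940$ for gluons. The constants in (6) then drop to 1.13 and 1.028.

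## 5. Finite $t$ and the super-hard gluon

I now drop rotational invariance and the positivity of $\mu$. Elliptic terms in diffractive densities have been studied at fixed parton transverse momentum by Hatta and Yuan [14]. Here they turn out to control the large-$z$ region.

At $z=0$, Eq. (12) gives $D_2(0)=\frac2\pi\int d^2r\,|N|^2/r^4$. Let $\epsilon$ be the fraction of this norm carried by the harmonics $m=\pm2$. By (16), the kernels in (12) are bounded by $W_p(z)=\bar z^{\,p}w_{2p}(z,0)$. From (10) and (11),

$$
W_0=\frac{9\pi^2}{16}\,{}_2F_1\big(-\tfrac32,\tfrac12;1;\bar z\big)^2,\qquad W_1=\bar z(1+z)^2,\qquad W_2=\bar z^2H_2,\qquad W_3=\bar z^3.
$$

These functions decrease with $p$. To see this, put $y_p=\sqrt{W_p}$, which is positive on $[0,1)$ and equals 1 at $z=0$. Equation (14) at $\lambda=1$ becomes

$$
\Big(\frac{\bar z}z\,y_p'\Big)'=\frac1{4z^2}\Big(\frac{p^2}{\bar z}-3\Big)y_p.\tag{22}
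$$

For $p>j$, the Wronskian $(\bar z/z)(y_p'y_j-y_j'y_p)$ is therefore increasing. It vanishes at $z=1$, so it is negative, and $W_p\le W_j$. For $p=2$ the right-hand side of (22) is positive, and the same argument gives $y_2'<0$. Hence $W_2\le1$.

Every harmonic with $|m|\ne2$ thus contributes at most

$$
M(z)=\max\big\{W_2,\ \tfrac12(W_1+W_3)\big\}=\max\big\{W_2,\ \bar z(1+z^2)\big\}\le1
$$

per unit norm. Dominated convergence shows that $D_2$ is continuous on $[0,1]$, and

$$
\frac{D_2(z)}{D_2(0)}\le\frac\epsilon2\,(W_0+W_4)+(1-\epsilon)\,M.\tag{23}
$$

To bound the right-hand side, note that

$$
{}_2F_1\big(-\tfrac32,\tfrac12;1;\bar z\big)=\frac2\pi\int_0^{\pi/2}d\theta\,(1-\bar z\sin^2\theta)^{3/2}\le1-\frac{\bar z}2 .
$$

The square of this is at most $1-\frac34\bar z$. Since $27\pi^2/64>4$, we get $W_0\le\frac{9\pi^2}{16}-4\bar z$.

Next, $W_4\le\bar z^3$. The function ${}_2F_1(-\frac12,\frac32;3;\bar z)$ lies between 0 and 1, so $W_2\le\sqrt{W_2}\le\frac{15\pi}{32}\bar z\le\frac32\bar z$. Moreover $\bar z^3+2\bar z(1+z^2)=\bar z\,(3-2z+3z^2)\le4\bar z$. Together these give $W_4+2M\le4\bar z$, and therefore

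$$
W_0+W_4+2M\le\frac{9\pi^2}{16}.\tag{24}
$$

The right-hand side of (23) is linear in $\epsilon$. It is at most 1 for $\epsilon=0$. By (24) it is at most $9\pi^2/64$ for $\epsilon=\frac12$ and at most $9\pi^2/32$ for $\epsilon=1$. This proves (7).

For the $t$-integrated density one uses $N_{\mathbf x}$ or its average. Both are real and non-negative, because the adjoint matrices $U$ are orthogonal. At fixed $r$, let $e(\varphi)$ be the projection of $N$ on $\cos2\varphi$ and $\sin2\varphi$, and let $e_+$ be its positive part. With the scalar product on the circle,

$$
\|e\|^2=(N,e)\le(N,e_+)\le\|N\|\,\|e\|/\sqrt2 .
$$

Thus $\epsilon\le\frac12$, and the constant is $9\pi^2/64$.

For optimality, take $N=r\,e^{-(\ln r)^2/b^2}f(\varphi)$ with $b\to\infty$, so that $|\tilde N_m|^2$ concentrates at $\nu=0$. Then $D_2(1)/D_2(0)\to9\pi^2\epsilon/32$. The choice $f=\cos2\varphi$ has $\epsilon=1$, and $f=\max(\cos2\varphi,0)$ has $\epsilon=\frac12$. This completes the proof of Result 2. I do not claim that these last amplitudes arise from a colour field.

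A non-zero gluon momentum density that vanishes at $z=0$, or diverges at $z=1$, therefore cannot occur in this framework. At $z=1$ only the terms with $p=0$ survive in (12), so $g(1)>0$ if and only if the elliptic harmonic is present. By (23), even a flat $zg(z)$ requires $\epsilon\ge32/(9\pi^2)$, or 36% of the norm.

## 6. Scale and energy dependence

Following [2,3,5], use (8) as input at a scale $Q_0^2$ that does not depend on $z$. Leading-order DGLAP evolution to higher scales is linear and preserves positivity. It therefore carries pointwise bounds on the input to pointwise bounds at every higher scale.

Let $F^{(q)}$ and $F^{(g)}$ be the leading-order structure functions evolved from the pure quark input $q=\bar zS_1$ and the pure gluon input $zg=\bar z^2S_2$. For every target covered by Result 1,

$$
\frac{c_q}{\delta_1}F^{(q)}+\frac{c_g}{\delta_2}F^{(g)}\;\le\;F_2^D\;\le\;\delta_1c_qF^{(q)}+\delta_2c_gF^{(g)}\tag{25}
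$$

at all $\beta$ and all $Q^2\ge Q_0^2$. The constants $c_q$ and $c_g$ do not depend on $\beta$ or $Q^2$. This answers the question raised in [1] at this order. Apart from two normalisations, the target can change the gluon-initiated part of $F_2^D$ by at most 4.1%, and the quark-initiated part by at most 24%.

Regge factorisation of the densities is a hypothesis in the Ingelman-Schlein model [15]. Golec-Biernat and Wüsthoff [5] derived it from the exact scaling of their dipole cross section. Equation (6) gives it without any scaling assumption, up to a bounded error. If $N$ depends on $x_{\mathbb P}$ in any way compatible with (4), only $c$ and the error term can depend on $x_{\mathbb P}$.

More precisely, let $R(z)$ be the ratio of the input densities at two values of $x_{\mathbb P}$. Then (5) gives

$$
\rho_n^{-1}\le\frac{R(z_2)}{R(z_1)}\le\rho_n .\tag{26}
$$

Suppose an effective intercept is extracted from the gluon input, using a flux $x_{\mathbb P}^{1-2\alpha}$ over two decades in $x_{\mathbb P}$. It can vary with $z$ by at most $\ln\rho_2/(2\ln100)<0.018$. The bound (26) holds equally for the ratio of two different targets, such as a nucleus and a proton.

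These statements concern the lowest-order, leading-twist densities (8). They do not cover $O(\alpha_s)$ corrections to the input, logarithms of $1/z$ beyond those generated by DGLAP evolution, or the twist-four longitudinal cross section at large $\beta$. A violation of (5) in forward diffraction would have to come from effects outside (8), such as these. No change of the dipole amplitude within (4) could produce it.

## Appendix

- **Variables.** The target loses the fraction $x_{\mathbb P}$ of its momentum $p$, and $t\approx-\boldsymbol\Delta^2$. The parton carries the momentum $z\,x_{\mathbb P}p$, and $\beta=x/x_{\mathbb P}$. The symbols $q(z)$ and $g(z)$ stand for the densities per unit $x_{\mathbb P}$, at fixed $t$ or integrated over $t$ as stated. All decimal numbers in the text are evaluations of the closed expressions given there.

- **The shape for a single momentum $l$.** For $N=1-J_0(lr)$, the momentum-space form of (8) is given in Eqs. (C1) and (C2) of [7]. With $k^2=\bar z\,l^2u$, $\zeta=2z-1$ and $X=\sqrt{1+2\zeta u+u^2}$, it reads

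$$
h_n\propto\bar z^{-2n}\int_0^\infty du\,\mathcal A_n^2,\qquad
\mathcal A_1=\frac{1+\zeta u}X-\zeta,\qquad
\mathcal A_2=\frac{1+\zeta^2}2+\frac{1-X}u+\frac{(1-\zeta^2)\,u}{2X}.
$$

- **Normalisation.** At $z=0$ one has $\mathcal A_1=2\theta(1-u)$ and $\mathcal A_2=2\min(1,1/u)$, so that $\int du\,\mathcal A_n^2=4n$.

- **Rational form.** For $0<z<1$ substitute $u=y/[(1-y)(z+\bar zy)]$ with $0<y<1$. Then

$$
X=\frac{z+\bar zy^2}{(1-y)(z+\bar zy)},\qquad
\frac{du}{dy}=\frac{z+\bar zy^2}{(1-y)^2(z+\bar zy)^2},\qquad
\mathcal A_n=2\bar z^n\Big[1-\frac{y^{n+1}}{z+\bar zy^2}\Big].
$$

  Since $z+\bar zy^2-y^{n+1}=(1-y)\,[z(1+y)+(n-1)y^2]$ for $n=1,2$, the ratio $h_n(z)/h_n(0)$ is the function $L_n(z)$ of (3). The value at $z=1$ follows by continuity.
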